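\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\hh}{\mathbb{H}}
\newcommand{\vv}{\mathbb{V}}
\newcommand{\xx}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ep}{\varepsilon}

\title{A sharp large deviation principle for fractional stochastic partial differential equations with L\'evy noise}
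\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the small noise limit of fractional reaction--diffusion equations driven by a Wiener process and a Poisson random measure. The domain is any open set, the drift has polynomial growth of any order, and the Wiener coefficient may be superlinear. The jump coefficient is only required to have an Osgood modulus of continuity in the exponential Orlicz norm. When it does not depend on time, we prove that a large deviation principle holds for all initial data if and only if the jumps have all exponential moments and the skeleton equation stays bounded under controls of bounded cost. Sufficiency is proved for time-dependent coefficients as well, uniformly in the initial data. We then show that the Osgood condition is optimal: for every modulus violating it, there is a well-posed equation with bounded jumps that satisfies no large deviation principle at all. The fractional Chafee--Infante equation serves as an example.
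\end{abstract}

\section{Introduction}

The subject of this paper is the behaviour, as $\ep\to0$, of the solutions to
\begin{equation}\label{spde}
\begin{cases}
\displaystyle du^\ep+\big((-\Delta)^\gamma u^\ep+F(u^\ep)\big)dt=\sqrt\ep\,g(t,u^\ep)\,dW+\ep\int_Eh(t,u^\ep(t-),\xi)\,\tilde N(dt,d\xi)&\text{in }\OO\times(0,T],\\
u^\ep=0&\text{in }(\R^d\setminus\OO)\times(0,T],\\
u^\ep(0)=u_0&\text{in }\OO.
\end{cases}
\end{equation}
Here $\OO\subset\R^d$ is a nonempty open set, $d\ge1$, $\gamma\in(0,1)$, and $F$ is a dissipative nonlinearity of order $p\geq1$. The noise consists of a cylindrical Wiener process $W$ and a Poisson random measure $N$ with intensity $\ep^{-1}dt\,\lambda(d\xi)$, whose compensated version is $\tilde N$.

Most large deviation principles (LDPs) for stochastic PDEs with jumps descend from \cite{BDM,BCD}. Their hypotheses involve two envelopes of the jump coefficient,
\begin{equation}\label{env}
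|h(t,u,\xi)|\le m_0(t,\xi)(1+|u|),\qquad |h(t,u,\xi)-h(t,v,\xi)|\le m_1(t,\xi)|u-v|.
\end{equation}
The work closest to ours is that of Xu, Caraballo and Valero \cite[Section 6]{XCV}. Their main theorem gives an LDP for \eqref{spde} when $\OO$ is bounded and smooth, $p+1\le 2d/(d-2\gamma)$, $g$ is locally Lipschitz with linear growth, and $e^{\delta m_0^2}$, $e^{\delta m_1^2}$ are integrable on sets of finite measure for some $\delta>0$. Square-exponential conditions are also used in \cite{XZ} and in the recent paper \cite{GS}. The weakest jump hypotheses known to us for nonlinear stochastic PDEs are those of Wu, Zhai and Zhu \cite{WZZ}. They need no compact embedding and only one exponential moment of $m_1$, but they keep the square-exponential condition on $m_0$.

It is classical that L\'evy processes require exponential moments of all orders for an LDP in the uniform topology, and nothing more; see \cite{LS,dA}. For finite-dimensional equations, all exponential moments of both envelopes suffice \cite[Chapter 10]{BD}. In the absence of jumps, Wang \cite{W1,W2} treated \eqref{spde} on $\R^d$ for every $p$, and obtained in \cite{W2} an LDP that is uniform over bounded initial data, with Wiener coefficients of order up to $(p+3)/4$.

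Our first goal is to remove the restrictions of \cite{XCV}. Theorem \ref{main}(a) gives a uniform LDP for all $\OO,d,\gamma,p$, in a topology that includes the norm of $L^2(0,T;H^\gamma)$. The Wiener coefficient may have order $(p+1)/2$. The jumps $h(t,u,\cdot)$ need only have all exponential moments for each fixed $u$. The Lipschitz bound in \eqref{env} is replaced by an Osgood condition in the exponential Orlicz norm, which allows $m_1$ to have no exponential moment. These hypotheses are strictly weaker than the jump hypotheses of \cite{XCV,WZZ}.

Our second goal is to show that they cannot be improved. If $h$ does not depend on time, Theorem \ref{main}(b) shows that the exponential moments, and the boundedness of the skeleton equation that replaces linear growth, are also \emph{necessary}. One might still hope to drop the Osgood condition, at least for bounded jumps under the usual $L^2(\lambda)$-Lipschitz condition. Theorem \ref{osgood} disproves this for every non-Osgood modulus. We do not treat the general locally monotone drifts of \cite{WZZ}.

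As in \cite{Sa,MSZ,LSZZ}, we compare the controlled equation with the skeleton equation driven by the same control. Controls are obtained from Girsanov's theorem and an entropy inequality in the spirit of \cite{Le}. Osgood-type coefficients for Brownian equations appear in \cite{FZ}, and an a priori bound on the skeleton equation is taken as a hypothesis, for Gaussian noise, in \cite{Th}. The main difficulty here is that the controlled jump martingale need not be square integrable. We therefore take its large jumps out and make them part of the integrator in a pathwise Bihari inequality.

Section \ref{s2} fixes the setting, and Section \ref{s3} deals with well-posedness. The main theorem is stated and proved in Section \ref{s4}. Section \ref{s5} contains the counterexample, Section \ref{s6} treats the Chafee--Infante equation, and Section \ref{s7} is an appendix.

\section{Preliminaries}\label{s2}

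\subsection{Fractional setting}

Let $\hh=\{u\in L^2(\R^d):u=0\text{ a.e. outside }\OO\}$, with norm $|\cdot|$ and inner product $(\cdot,\cdot)$. Let $\vv=\hh\cap H^\gamma(\R^d)$, with $\|u\|^2=|u|^2+\|(-\Delta)^{\gamma/2}u\|_{L^2(\R^d)}^2$. We fix an orthonormal basis $\{e_i\}\subset C_c^\infty(\OO)$ of $\hh$ and write $P_n$ for the projection onto its first $n$ vectors. The radial projection of $\hh$ onto $\{|u|\le R\}$ is denoted by $\Pi_R$. The drift always satisfies the following condition.

\begin{itemize}
\item[(F)] $F\in C(\R)$, and $F(0)=0$ if $\OO$ has infinite measure. For some $p\ge1$ and $\kappa,c_0,C_0>0$, the function $F_0(s)=F(s)-F(0)+\kappa s$ is nondecreasing and $c_0|s|^{p+1}\le sF_0(s)\le C_0(s^2+|s|^{p+1})$.
\end{itemize}
On a bounded domain, conditions $(F_1)$--$(F_3)$ of \cite{XCV} imply (F) with $\kappa$ large; their linear term $\delta u$ is absorbed into $F$. A polynomial of odd degree $p$ with positive leading coefficient has $F_0'(s)\ge c|s|^{p-1}$ for large $\kappa$, and so satisfies in addition
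\begin{itemize}
\item[(F$'$)] $(F_0(s)-F_0(r))(s-r)\ge c|s-r|^{p+1}$ for some $c>0$.
\end{itemize}

Put $\xx=\vv\cap L^{p+1}(\OO)$. We write $(-\Delta)^\gamma u+F(u)=\B u-b(u)$, where
\[
\B u=(-\Delta)^\gamma u+u+F_0(u)\in\xx^*,\qquad b(u)=(\kappa+1)u-F(0)1_\OO\in\hh .
\]
The dissipation of $\B$ is
\[
\D(u,v)=\langle\B u-\B v,u-v\rangle=\|u-v\|^2+\int_\OO(F_0(u)-F_0(v))(u-v)\,dx .
\]
By (F) and Young's inequality, for $u,v,e\in\xx$,
\begin{equation}\label{Dfacts}
\begin{gathered}
\|u\|^2+c_0\|u\|_{L^{p+1}}^{p+1}\le\D(u,0),\qquad \D(u,v)\le C\big(\D(u,0)+\D(v,0)\big),\\
|\langle\B u,e\rangle|\le C_e(1+\D(u,0)).
\end{gathered}
\end{equation}
On the path space $\X_t=\mathbf D([0,t];\hh)\cap L^2(0,t;\vv)\cap L^{p+1}((0,t)\times\OO)$ we use
\[
\Lambda_t(u,v)=\sup_{s\le t}|u(s)-v(s)|+\Big(\int_0^t\D(u,v)\,ds\Big)^{1/2}.
\]
By Fatou's lemma, $\int_0^t\D(u,v)ds$ and $\Lambda_t$ are lower semicontinuous under uniform convergence in $\hh$ of both arguments. We equip $\X_T$ with the metric
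\[
\dd(u,v)=\sup_{t\le T}|u(t)-v(t)|+\|u-v\|_{L^2(0,T;\vv)},
\]
to which $\|u-v\|_{L^{p+1}((0,T)\times\OO)}$ is added when (F$'$) holds. In both cases $\dd$ is small whenever $\Lambda_T$ is small.

\subsection{Stochastic setting and assumptions}

Let $U$ be a separable Hilbert space, and let $\|\cdot\|_2$ be the norm of the Hilbert--Schmidt space $\mathcal L_2(U;\hh)$. Let $\lambda$ be a $\sigma$-finite measure on a Polish space $E$, let $E_n\uparrow E$ have finite measure, and put $\lambda_T=dt\otimes\lambda$. The stochastic basis $(\Omega,\mathcal F_T,\{\mathcal F_t\},\PP)$ satisfies the usual conditions and may depend on $\ep$. It carries a cylindrical $\mathcal F_t$-Wiener process $W$ on $U$ and an independent $\mathcal F_t$-Poisson random measure $N$ with intensity $\ep^{-1}\lambda_T$. Throughout we assume:

\begin{itemize}
\item[(G)] $g=g_1+g_2$, where $g_1:[0,T]\times\hh\to\mathcal L_2(U;\hh)$ and $g_2:[0,T]\times\xx\to\mathcal L_2(U;\hh)$ are Borel, and $h:[0,T]\times\hh\times E\to\hh$ is Borel. The maps $g_1(\cdot,0)$ and $h(\cdot,0,\cdot)$ are square integrable for $dt$ and $\lambda_T$, respectively. Moreover $g_2(t,0)=0$ and, for some $K>0$,
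\[
\|g_2(t,u)-g_2(t,v)\|_2^2\le K\D(u,v).
\]
\end{itemize}
For example, let $U=\R$ and $g_2(u)=G\circ u$, with $G(0)=0$ and $(G')^2\le K(1+F_0')$. Then (G) holds, since $(G(s)-G(r))^2\le(s-r)\int_r^s(G')^2$. For polynomial $F$ this allows $G$ to have order $(p+1)/2$.

\begin{definition}
A solution of \eqref{spde}, with $u_0\in\hh$, is an adapted process $u$ with paths in $\X_T$ such that, almost surely, $\int_0^T\big(\|g(t,u)\|_2^2+\int_E|h(t,u,\xi)|^2d\lambda\big)dt<\infty$ and, in $\xx^*$ for all $t$,
\[
u(t)+\int_0^t\B u\,ds=u_0+\int_0^tb(u)\,ds+\sqrt\ep\int_0^tg(s,u)\,dW+\ep\int_0^t\!\!\int_Eh(s,u(s-),\xi)\,\tilde N(ds,d\xi).
\]
\end{definition}

\subsection{Large deviation principle}

A rate function is \emph{good} if its level sets are compact. We use the formulation of Freidlin and Wentzell \cite[Section 3.3]{FW}.

\begin{definition}
Let $I_{u_0}$, $u_0\in B\subset\hh$, be good rate functions on $(\X_T,\dd)$, with level sets $\mathcal K_{u_0}(s)=\{I_{u_0}\le s\}$. The processes $u^\ep_{u_0}$ satisfy the LDP \emph{uniformly over $B$} if, for all $\Upsilon,\eta>0$,
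\begin{align}
\liminf_{\ep\to0}\ \inf_{u_0\in B}\ \inf_{\phi\in\mathcal K_{u_0}(\Upsilon)}\Big(\ep\log\PP\big(\dd(u^\ep_{u_0},\phi)<\eta\big)+I_{u_0}(\phi)\Big)&\ge0,\label{lower}\\
\limsup_{\ep\to0}\ \sup_{u_0\in B}\ \sup_{0\le s\le\Upsilon}\Big(\ep\log\PP\big(\dd(u^\ep_{u_0},\mathcal K_{u_0}(s))\ge\eta\big)+s\Big)&\le0.\label{upper}
\end{align}
\end{definition}
For fixed $u_0$ these give the usual bounds for open and closed sets, with inner and outer probabilities because $\X_T$ is not separable. They imply the LDP in $\mathbf D([0,T];\hh)$ for the uniform and the Skorokhod topology.

\subsection{Elementary inequalities}

Set $\Phi(x)=e^x-1-x$ and $l(\rho)=\rho\log\rho-\rho+1$ for $x,\rho\ge0$. The convex conjugate of $\Phi$ is $y\mapsto l(1+y)$, and $l(1+y)\le l(1-y)$ for $y\in[0,1]$. Hence
\begin{equation}\label{young}
x|\rho-1|\le\Phi(x)+l(\rho),\qquad\text{and}\qquad x\rho\le2\Phi(x)+l(\rho)\ \text{ if }x\ge2 .
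\end{equation}
Comparing power series, we also have $x^2/2\le\Phi(x)\le x^2e^x$ and $x\Phi(x)\le\Phi(2x)$.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes exactly at $0$. It is an \emph{Osgood modulus} if $\int_0^1dr/\omega(r)=\infty$. Part (ii) below is Bihari's inequality.

\begin{lemma}\label{bihari}
\textup{(i)} Let $z_t=\Lambda_t(u,v)$. If $|u(t)-v(t)|^2+\int_0^t\D(u,v)ds\le\alpha_t^2+z_t\Gamma_t$ for all $t\le t_1$, with $\alpha,\Gamma\ge0$ nondecreasing, then $z_t\le2\alpha_t+4\Gamma_t$ for $t\le t_1$.

\textup{(ii)} Given an Osgood modulus $\omega$ and $M,\eta>0$, there is $\alpha>0$ with the following property. Let $z\ge0$ be nondecreasing, and let $A$ be nondecreasing and c\`adl\`ag with $A_0=0$ and $A_{t_1}\le M$. If $z_t\le\alpha+\int_{(0,t]}\omega(z_{s-})dA_s$ on $[0,t_1]$, then $z_{t_1}<\eta$.
\end{lemma}
\begin{proof}
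In (i) we have $z_t^2\le4\alpha_t^2+4z_t\Gamma_t$, which gives the claim. In (ii), call the right-hand side $Y_t$. The function $\Psi(y)=\int_\alpha^ydr/\omega(r)$ is concave, so $\Psi(Y_{t_1})\le\int_{(0,t_1]}\Psi'(Y_{s-})dY_s\le M$. Choose $\alpha$ so that $\int_\alpha^\eta dr/\omega(r)>M$.
\end{proof}

\section{Well-posedness of problem (\ref{spde})}\label{s3}

All our energy estimates come from the next lemma, which is proved in the appendix.

\begin{lemma}\label{additive}
Let $u_0\in\hh$, let $f$ be progressively measurable with paths in $L^1(0,T;\hh)$, and let $M$ be an $\hh$-valued, c\`adl\`ag, locally square integrable martingale with $M_0=0$. There is a unique process $u$ with paths in $\X_T$ such that
\[
u(t)+\int_0^t\B u\,ds=u_0+\int_0^tf\,ds+M_t,
\]
and it is adapted. Let $u_1,u_2$ correspond to two sets of data, with differences $\bar u_0,\bar f,\bar M$, and put $w=u_1-u_2$. Then
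\begin{equation}\label{energy}
|w(t)|^2+2\int_0^t\D(u_1,u_2)\,ds\le|\bar u_0|^2+2\int_0^t(\bar f,w)\,ds+2\int_0^t(w(s-),d\bar M)+[\bar M]_t .
\end{equation}
Moreover, with a universal constant $C_*$ and for every stopping time $\tau\le T$,
\begin{equation}\label{L2}
\E\Lambda_\tau(u_1,u_2)^2\le C_*\,\E\big(|\bar u_0|^2+\|\bar f\|_{L^1(0,\tau;\hh)}^2+[\bar M]_\tau\big).
\end{equation}
\end{lemma}

For deterministic data with $\bar M=0$, \eqref{energy} and Lemma \ref{bihari}(i) give
\begin{equation}\label{det}
\Lambda_t(u_1,u_2)\le2|\bar u_0|+8\|\bar f\|_{L^1(0,t;\hh)} .
\end{equation}

The main theorem applies to any solutions of \eqref{spde}, unique or not. Solutions exist under the usual condition below, which covers the noise assumptions of \cite{XCV}.
\begin{itemize}
\item[(L)] There are $a\in L^1(0,T)$ and, for each $R$, $a_R\in L^1(0,T)$ such that
\begin{gather*}
\|g_1(t,u)\|_2^2+\int_E|h(t,u,\xi)|^2d\lambda\le a(t)(1+|u|^2),\\
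\|g_1(t,u)-g_1(t,v)\|_2^2+\int_E|h(t,u,\xi)-h(t,v,\xi)|^2d\lambda\le a_R(t)|u-v|^2\qquad(|u|,|v|\le R).
\end{gather*}
\end{itemize}

\begin{theorem}\label{wp}
Under \textup{(F), (G)} and \textup{(L)}, problem \eqref{spde} has a unique solution for every $u_0\in\hh$ and $\ep\le\min\{1,(4C_*K)^{-1}\}$.
\end{theorem}
\begin{proof}
First replace $u$ by $\Pi_Ru$ in $g_1$ and $h$. Put $\delta_t(v,v')=\E\Lambda_t(v,v')^2$. For adapted $v$ with $\delta_T(v,0)<\infty$, let $\mathcal Tv$ be the process of Lemma \ref{additive} with $f=b(v)$ and with the stochastic integrals of \eqref{spde} evaluated at $v$. By \eqref{L2}, (G) and (L),
\begin{align*}
\delta_t(\mathcal Tv,0)&\le C(1+|u_0|^2)+C\int_0^t(1+a)\,\delta_s(v,0)\,ds+\tfrac12\delta_t(v,0),\\
\delta_t(\mathcal Tv,\mathcal Tv')&\le C\int_0^t(1+a_R)\,\delta_s(v,v')\,ds+\tfrac12\delta_t(v,v'),
\end{align*}
with $C$ independent of $R$. Let $v_n=\mathcal T^n0$. Gronwall's lemma, applied to $\max_{k\le n}\delta_t(v_k,0)$, bounds $\delta_T(v_n,0)$ independently of $n$ and $R$. By \eqref{Dfacts}, $\delta_T(v_n,v_m)$ is bounded too. The second inequality, with Fatou's and Gronwall's lemmas, then yields $\limsup_{n,m}\delta_T(v_n,v_m)=0$. So $v_n$ converges uniformly in mean square to some $u^R$. By lower semicontinuity, $\delta_T(v_n,u^R)\to0$ and $\sup_R\delta_T(u^R,0)<\infty$. Thus $\mathcal Tu^R=u^R$.

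The second inequality also holds up to stopping times. Stop when one of two solutions leaves the ball of radius $R$, or when their integrated dissipation exceeds a given level. It follows that solutions, for this or any larger truncation or for none, agree until they leave the ball. Since $\PP(\sup_t|u^R|>R)\le CR^{-2}$, the processes $u^R$ patch together into the unique solution.
\end{proof}

\section{Large deviation principle}\label{s4}

\subsection{Controls and changes of measure}

A \emph{control} is a pair $\pi=(\sigma,\rho)$ of measurable maps $\sigma:[0,T]\to U$ and $\rho:[0,T]\times E\to[0,\infty)$ with finite cost
\[
L_T(\pi)=\int_0^Tq_\pi(t)\,dt,\qquad q_\pi(t)=\frac12\|\sigma(t)\|_U^2+\int_El(\rho(t,\xi))\,\lambda(d\xi).
\]
Let $S^\Upsilon=\{L_T\le\Upsilon\}$. We give it the topology of weak convergence of $\sigma$ in $L^2(0,T;U)$ and of $\rho$ in each $L^1([0,T]\times E_n)$. By the Dunford--Pettis theorem and convexity, $S^\Upsilon$ is compact and metrizable, and $L_T$ is lower semicontinuous on it.

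A control is \emph{simple} if $\log\rho$ is bounded and vanishes outside some $[0,T]\times E_n$. Define
\begin{equation}\label{simple}
\rho^n=(\rho\vee n^{-1})\wedge n\ \text{ on }[0,T]\times E_n,\qquad\rho^n=1\ \text{ elsewhere}.
\end{equation}
The simple controls $(\sigma,\rho^n)$ cost no more than $\pi$ and converge to $\pi$.

A \emph{tilt} is a pair $(\Q,\pi)$, where $\Q$ is a probability equivalent to $\PP$ and $\pi$ is a predictable control, such that under $\Q$
\begin{itemize}
\item $W^\Q=W-\ep^{-1/2}\int_0^\cdot\sigma\,ds$ is a cylindrical Wiener process;
\item $N$ has compensator $\ep^{-1}\rho\,\lambda_T$.
\end{itemize}
We write $\tilde N^\Q=N-\ep^{-1}\rho\,\lambda_T$, and $H(\Q|\PP)$ for the relative entropy.

\begin{lemma}\label{tilt}
\textup{(i)} Every deterministic simple control $\pi$ belongs to a tilt with $\ep H(\Q|\PP)=L_T(\pi)$.

\textup{(ii)} If $d\Q/d\PP$ is bounded above and away from zero, then $\Q$ belongs to a tilt with $\E_\Q L_T(\pi)\le\ep H(\Q|\PP)$.
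\end{lemma}
\begin{proof}
Put
\[
Z(\pi)=\exp\Big\{\frac1{\sqrt\ep}\int_0^T(\sigma,dW)_U-\frac1{2\ep}\int_0^T\|\sigma\|_U^2dt+\iint\log\rho\,dN-\frac1\ep\iint(\rho-1)\,d\lambda_T\Big\}.
\]
For (i), take $d\Q=Z(\pi)d\PP$, apply Girsanov's theorem, and compute $\E_\Q\log Z(\pi)$.

For (ii), we use Girsanov's theorems for a given change of measure \cite[III.3.11, III.3.17]{JS}. They provide a predictable $\rho\ge0$ such that $\ep^{-1}\rho\lambda_T$ is the $\Q$-compensator of $N$. They also provide predictable $\sigma_i$ such that the coordinates $W_i-\ep^{-1/2}\int\sigma_ids$ are $\Q$-local martingales. These are independent Brownian motions by L\'evy's theorem.

Let $\sigma^{k,n}$ be $(\sigma_1,\dots,\sigma_k,0,\dots)$ where this vector has norm at most $n$, and $0$ elsewhere. Since $\E Z(\sigma^{k,n},\rho^n)\le1$, Jensen's inequality gives
\[
\ep H(\Q|\PP)\ge\ep\,\E_\Q\log Z(\sigma^{k,n},\rho^n)=\E_\Q\Big[\frac12\int_0^T\|\sigma^{k,n}\|_U^2dt+\iint(\rho\log\rho^n-\rho^n+1)\,d\lambda_T\Big].
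\]
The last integrand is at least $l(\rho^n)$, because $(\rho-\rho^n)\log\rho^n\ge0$. Let $n\to\infty$ and then $k\to\infty$, using Fatou's lemma.
\end{proof}

\subsection{Hypotheses}

Our regularity assumption is the following.
\begin{itemize}
\item[(O)] For every $R>0$ there are an Osgood modulus $\omega_R$ and $a_R\in L^1(0,T)$ such that, for all $t$ and all $u\ne v$ with $|u|,|v|\le R$,
\[
\frac{\|g_1(t,u)-g_1(t,v)\|_2^2}{\omega_R(|u-v|)^2}+\int_E\Phi\Big(\frac{|h(t,u,\xi)-h(t,v,\xi)|}{\omega_R(|u-v|)}\Big)\lambda(d\xi)\le a_R(t).
\]
\end{itemize}
Multiplying $\omega_R$ by a constant, we arrange that $\omega_R(r)\ge r$ on $[0,2R]$. The integrability assumption is
\begin{itemize}
\item[(E)] $\displaystyle\iint\Phi(\theta|h(t,u,\xi)|)\,d\lambda_T<\infty$ for every $u\in\hh$ and $\theta>0$.
\end{itemize}
Call a bounded set $\C\subset\hh$ \emph{light} if for each $\theta>0$ there is $\hat a_\theta\in L^1(0,T)$ with
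\[
\int_E\Phi(\theta|h(t,u,\xi)|)\,\lambda(d\xi)\le\hat a_\theta(t)\qquad\text{for all }u\in\C,\ t\in[0,T].
\]
Thus (E) says that points are light. Its uniform version is
\begin{itemize}
\item[(E$^+$)] Every ball of $\hh$ is light.
\end{itemize}

\begin{lemma}\label{light}
Under \textup{(O)} and \textup{(E)}, compact sets are light. Moreover, with $K_R=2+2\omega_R(R)$ and after enlarging $a_R$,
\begin{equation}\label{locb}
\|g_1(t,u)\|_2^2+\int_E\Phi\big(|h(t,u,\xi)|/K_R\big)\,d\lambda\le a_R(t)\qquad(|u|\le R).
\end{equation}
\end{lemma}
\begin{proof}
If $|u|,|v|\le R$ and $2\theta\omega_R(|u-v|)\le1$, then by convexity
\[
\int_E\Phi(\theta|h(t,u,\xi)|)\,d\lambda\le\frac12\int_E\Phi(2\theta|h(t,v,\xi)|)\,d\lambda+\frac12a_R(t).
\]
For the first claim, let $v$ run through a finite net of the compact set. For the second, take $v=0$ and $\theta=1/K_R$, and bound $g_1$ by (G) and (O).
\end{proof}

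The \emph{skeleton equation} associated with a control $\pi$ is
\begin{equation}\label{skel}
\begin{gathered}
u(t)+\int_0^t\B u\,ds=u_0+\int_0^tf_\pi(s,u)\,ds,\\
f_\pi(t,u)=b(u)+g(t,u)\sigma(t)+\int_Eh(t,u,\xi)(\rho(t,\xi)-1)\,\lambda(d\xi).
\end{gathered}
\end{equation}
Solutions on $[0,t_1]$ are continuous paths in $\X_{t_1}$. Assume (O) and (E), and put $c=C_R(1+a_R+q_\pi)$ with $C_R$ large. By \eqref{young}, (G), (O) and \eqref{locb}, for $u,v\in\xx$ with $|u|,|v|\le R$,
\begin{align}
|f_\pi(t,u)|&\le c(t)+\sqrt{K\D(u,0)}\,\|\sigma(t)\|_U,\label{f1}\\
|f_\pi(t,u)-f_\pi(t,v)|&\le c(t)\,\omega_R(|u-v|)+\sqrt{K\D(u,v)}\,\|\sigma(t)\|_U,\label{f2}\\
2(f_\pi(t,u)-f_\pi(t,v),u-v)&\le\D(u,v)+c(t)\,|u-v|\,\omega_R(|u-v|).\label{f3}
\end{align}
For \eqref{f3} we also used $2\sqrt{K\D}\,\|\sigma\|_Ur\le\D+K\|\sigma\|_U^2r^2$. Note that $\int_0^Tc\,dt$ is bounded on $S^\Upsilon$. Now let $u$ solve \eqref{skel} on $[0,t_1]$, with $\pi\in S^\Upsilon$ and $\sup|u|\le R$. Then \eqref{energy} with $u_2=0$, together with \eqref{f1}, gives
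\begin{equation}\label{apriori}
\Lambda_{t_1}(u,0)+\|f_\pi(\cdot,u)\|_{L^1(0,t_1;\hh)}\le C(R,\Upsilon).
\end{equation}

In place of a growth condition we use the following property of a bounded set $B\subset\hh$.
\begin{itemize}
\item[(N$_B$)] For every $\Upsilon$ there is $R$ such that any solution of \eqref{skel}, on any interval $[0,t_1]\subset[0,T]$, with $u_0\in B$ and $\pi\in S^\Upsilon$, satisfies $\sup_t|u(t)|\le R$.
\end{itemize}

\begin{proposition}\label{check}
\textup{(i)} Condition \textup{(N$_B$)} holds for every bounded $B$ if, for some $K'>0$ and $a\in L^1(0,T)$,
\begin{equation}\label{lin}
\frac{\|g_1(t,u)\|_2^2}{(1+|u|)^2}+\int_E\Phi\Big(\frac{|h(t,u,\xi)|}{K'(1+|u|)}\Big)d\lambda\le a(t)\qquad(u\in\hh).
\end{equation}

\textup{(ii)} Assume \textup{(L)} and \eqref{env}. Suppose that $e^{\theta m_0}$ for all $\theta>0$, and $e^{\theta_1m_1}$ for some $\theta_1>0$, are integrable on every set of finite $\lambda_T$-measure. Then \textup{(O), (E$^+$)} and \eqref{lin} hold.
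\end{proposition}
\begin{proof}
(i) By \eqref{young}, $2(f_\pi(t,u),u)\le\D(u,0)+C(1+a+q_\pi)(1+|u|^2)$. Apply \eqref{energy} and Gronwall's lemma.

(ii) We claim that $\lambda_T(m_1>k)<\infty$ for some $k$. If not, since $\lambda_T$ is $\sigma$-finite and nonatomic, there are disjoint sets $\Gamma_j\subset\{e^{\theta_1m_1}>2^j\}$ of measure $2^{-j}$. Then $e^{\theta_1m_1}$ is not integrable on their union, a contradiction. The same holds for $m_0$. Now if $0\le x\le m_i$, then
\[
\Phi(\theta x)\le\theta^2e^{\theta k}x^2+e^{\theta m_i}1_{\{m_i>k\}} .
\]
Take $x=|h(t,u,\xi)|/(1+|u|)$ with any $\theta$, and use (L), to obtain (E$^+$) and \eqref{lin}. Take $x=|h(t,u,\xi)-h(t,v,\xi)|/|u-v|$ with $\theta=\theta_1$ to obtain (O) with $\omega_R(r)=r/\theta_1$.
\end{proof}

In particular, the assumptions of the main theorem of \cite{XCV} imply (O), (E$^+$) and (N$_B$) for all bounded $B$. The same is true if their conditions on $h$ are replaced by (H6)--(H7) of \cite{WZZ}.

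\subsection{Main results}

We begin with the skeleton equation. No compact embedding is used.

\begin{theorem}\label{skeleton}
Assume \textup{(F), (G), (O), (E)} and \textup{(N$_B$)}. For every $u_0\in B$ and every control $\pi$, equation \eqref{skel} has a unique solution $u^\pi_{u_0}$ on $[0,T]$. If $(u_{0,n},\pi_n)\to(u_0,\pi)$ in $B\times S^\Upsilon$, then $\Lambda_T(u^{\pi_n}_{u_{0,n}},u^\pi_{u_0})\to0$.
\end{theorem}
\begin{proof}
\textbf{Step 1. Uniqueness.} Let $z_t$ be $\Lambda_t$ of two solutions on some interval. By \eqref{energy}, \eqref{f3} and Lemma \ref{bihari}(i), $z_t\le4\int_0^tc\,\omega_R(z_s)ds$. So $z=0$ by Lemma \ref{bihari}(ii).

\textbf{Step 2. Existence.} Let $R_0$ be the bound in (N$_B$) and put $R=2R_0+1$. Choose $\tau>0$ such that, on every interval $J\subset[0,T]$ of length at most $\tau$,
\[
\int_Jc\,dt+R\sqrt K\,\|\sigma\|_{L^2(J;U)}\le\frac1{16}.
\]
Let $v_0=0$, and let $v_{n+1}$ solve $v_{n+1}'+\B v_{n+1}=f_\pi(\cdot,v_n)$ on $[0,\tau]$ with $v_{n+1}(0)=u_0$. By \eqref{det} and \eqref{f1}, $\Lambda_\tau(v_n,0)\le R$ for all $n$. By \eqref{det} and \eqref{f2},
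\[
\Lambda_t(v_{n+1},v_{m+1})\le8\int_0^tc\,\omega_R(\Lambda_s(v_n,v_m))\,ds+\tfrac12\Lambda_t(v_n,v_m).
\]
Hence the bounded function $z_t=\limsup_{n,m}\Lambda_t(v_n,v_m)$ satisfies $z_t\le16\int_0^tc\,\omega_R(z_s)ds$, and so it vanishes. Thus $v_n$ converges uniformly to some $u$. By lower semicontinuity, $\Lambda_\tau(u,0)\le R$ and $\Lambda_\tau(v_n,u)\to0$. By \eqref{f2} and \eqref{det}, $u$ solves \eqref{skel} on $[0,\tau]$. Condition (N$_B$) gives $|u(\tau)|\le R_0$, so finitely many such steps reach $T$.

\textbf{Step 3. Continuity.} Put $v=u^\pi_{u_0}$, $u_n=u^{\pi_n}_{u_{0,n}}$, $w_n=u_n-v$, and
\[
k_n=f_{\pi_n}(\cdot,v)-f_\pi(\cdot,v)=g(\cdot,v)(\sigma_n-\sigma)+\int_Eh(\cdot,v,\xi)(\rho_n-\rho)\,d\lambda .
\]
By \eqref{energy}, \eqref{f3} for $\pi_n$, and Lemma \ref{bihari}, it suffices to prove that
\begin{equation}\label{goal}
\sup_{t\le T}\Big|\int_0^t(k_n,w_n)\,ds\Big|\to0 .
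\end{equation}
Let $P$ be an orthogonal projection in $\hh$, $J\subset[0,T]$ an interval, and $\theta>0$. By \eqref{young},
\begin{equation}\label{kn}
\int_J|Pk_n|\,dt\le\Big(8\Upsilon\int_J\|Pg(t,v)\|_2^2dt\Big)^{1/2}+\frac2\theta\Big(\Upsilon+\int_J\!\int_E\Phi(\theta|Ph(t,v,\xi)|)\,d\lambda_T\Big).
\end{equation}
The right-hand side is finite, since the range of $v$ is compact and hence light. Take $P=\mathrm{Id}-P_m$, let $m\to\infty$, and then let $\theta\to\infty$. This shows $\sup_n\|k_n-P_mk_n\|_{L^1(0,T;\hh)}\to0$. As the $w_n$ are uniformly bounded, it remains to prove \eqref{goal} with $(k_n,e_i)(w_n,e_i)$ as integrand, for each fixed $i$.

Let $Z_n(t)=\int_0^t(k_n,e_i)ds$. By \eqref{kn} with $P=\mathrm{Id}$, the $Z_n$ are equicontinuous. We claim that they tend to $0$ pointwise. For the term containing $\sigma_n-\sigma$, this is weak convergence. For the other term, put $\chi=1_{[0,t]}(h(\cdot,v,\cdot),e_i)$ and $\chi_j=\chi1_{\{|\chi|\le j,\ \xi\in E_j\}}$. Then $\iint\chi_j(\rho_n-\rho)d\lambda_T\to0$ for each $j$, while
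\[
\iint|\chi-\chi_j|\,|\rho_n-\rho|\,d\lambda_T\le\frac2\theta\Big(\Upsilon+\iint\Phi(\theta|\chi-\chi_j|)\,d\lambda_T\Big).
\]
Letting $j\to\infty$ and then $\theta\to\infty$ proves the claim. Hence $Z_n\to0$ uniformly.

Finally, by \eqref{skel}, \eqref{Dfacts} and \eqref{apriori}, the functions $(w_n,e_i)$ are absolutely continuous with uniformly bounded variation. Integration by parts gives $|\int_0^t(w_n,e_i)\,dZ_n|\le C\sup|Z_n|\to0$.
\end{proof}

Define
\begin{equation}\label{rate}
I_{u_0}(\phi)=\inf\{L_T(\pi):u^\pi_{u_0}=\phi\},\qquad\inf\emptyset=\infty .
\end{equation}
By Theorem \ref{skeleton}, a finite infimum is attained, and $\mathcal K_{u_0}(s)=\{u_{u_0}^\pi:\pi\in S^s\}$ is compact. So $I_{u_0}$ is a good rate function on $(\X_T,\dd)$.

\begin{theorem}[\textbf{Main Theorem}]\label{main}
Assume \textup{(F), (G)} and \textup{(O)}. For all small $\ep$ and the initial data considered, let $u^\ep_{u_0}$ be any solutions of \eqref{spde}.
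\begin{itemize}
\item[\textup{(a)}] Suppose that \textup{(N$_B$)} holds, and that either $B$ is compact and \textup{(E)} holds, or $B$ is bounded and \textup{(E$^+$)} holds. Then $u^\ep_{u_0}$ satisfies the LDP in $(\X_T,\dd)$ with the good rate functions \eqref{rate}, uniformly over $B$.
\item[\textup{(b)}] If $h$ does not depend on $t$, the following are equivalent:
\begin{itemize}
\item[\textup{(1)}] for every $u_0\in\hh$, $u^\ep_{u_0}$ satisfies the LDP in $(\X_T,\dd)$ with the good rate function \eqref{rate};
\item[\textup{(2)}] for every $u_0\in\hh$, $u^\ep_{u_0}$ satisfies the large deviation upper bound in the Skorokhod space $\mathbf D([0,T];\hh)$ with some good rate function;
\item[\textup{(3)}] \textup{(E)} holds, and \textup{(N$_{\{u_0\}}$)} holds for every $u_0\in\hh$.
\end{itemize}
\end{itemize}
\end{theorem}

By Proposition \ref{check}(i), under the linear growth condition \eqref{lin}, statement (3) is just (E). The proof of the theorem rests on the following estimate.

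\begin{proposition}\label{key}
Assume \textup{(F), (G), (O)} and \textup{(E)}. Let $\C$ be light, $\Upsilon>0$ and $\eta\in(0,1)$. There is a function $\beta(\ep)\to0$, depending only on $\C,\Upsilon,\eta$ and the coefficients, with the following property. Let $u$ solve \eqref{spde}, let $(\Q,\pi)$ be a tilt, and let $\tau_0\le T$ be a stopping time with $\int_0^{\tau_0}q_\pi\,dt\le\Upsilon$. Let $v$ be a continuous adapted $\C$-valued process that solves \eqref{skel} on $[0,\tau_0]$, with control $\pi$ and $v(0)=u(0)$. Then
\[
\Q\big(\Lambda_{\tau_0}(u,v)\ge\eta\big)\le\beta(\ep).
\]
\end{proposition}
\begin{proof}
\textbf{Step 1. Localization.} Put $R=1+\sup_{y\in\C}|y|$, $\omega=\omega_R$, $w=u-v$, $z_t=\Lambda_t(u,v)$, and $\tau=\tau_0\wedge\inf\{t:z_t>1\}$. Since $z$ is nondecreasing and right continuous, $\{z_{\tau_0}\ge\eta\}=\{z_\tau\ge\eta\}$. For $s\le\tau$ we have $|w(s-)|\le z_{s-}\le1$ and $|u(s-)|\le R$. Also $\int_0^\tau\D(u,v)ds\le1$. Below, $C$ denotes constants depending only on $\C,\Upsilon$ and the coefficients. By (G), \eqref{locb} and \eqref{apriori},
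\begin{equation}\label{gb}
\int_0^\tau\|g(s,u)\|_2^2\,ds\le C .
\end{equation}
Write $w_-=w(s-)$, $h_u=h(s,u(s-),\xi)$ and $h_v=h(s,v(s),\xi)$. Fix $n\ge\max\{1,4\omega(1)\}$, and let $\G=\{|h_u|>n\}$ be the predictable set of large jumps. By \eqref{young} and \eqref{locb},
\begin{equation}\label{hb}
\int_0^\tau\!\!\int_{\G^c}|h_u|^2\rho\,d\lambda_T\le\int_0^\tau\!\!\int_E\big(|h_u|^2+n|h_u||\rho-1|\big)\,d\lambda_T\le Cn .
\end{equation}

\textbf{Step 2. The energy inequality under $\Q$.} Let $t\le\tau$. Under $\PP$, \eqref{energy} reads
\begin{align*}
|w(t)|^2+2\int_0^t\D(u,v)\,ds\le{}&2\int_0^t(b(u)-f_\pi(s,v),w)\,ds+2\sqrt\ep\int_0^t(w,g(s,u)dW)+\ep\int_0^t\|g(s,u)\|_2^2ds\\
&+2\ep\int_0^t\!\!\int_E(w_-,h_u)\,d\tilde N+\ep^2\int_0^t\!\!\int_E|h_u|^2dN .
\end{align*}
This also holds $\Q$-almost surely. We substitute $dW=dW^\Q+\ep^{-1/2}\sigma\,ds$. On $\G$ the integral against $\tilde N$ is a pathwise one. On $\G^c$ we have $\ep\,d\tilde N=\ep\,d\tilde N^\Q+(\rho-1)d\lambda_T$: this is pathwise on each $E_j$, and passes to the limit in probability by \eqref{hb}. Therefore
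\begin{align*}
\ep\int_0^t\!\!\int_E(w_-,h_u)\,d\tilde N={}&\ep\int_0^t\!\!\int_{\G^c}(w_-,h_u)\,d\tilde N^\Q+\int_0^t\!\!\int_E(w_-,h_u)(\rho-1)\,d\lambda_T\\
&+\int_0^t\!\!\int_\G(w_-,h_u)\,(\ep\,dN-\rho\,d\lambda_T).
\end{align*}
The drift terms combine into $2\int_0^t(f_\pi(s,u)-f_\pi(s,v),w)ds$. Introduce the positive measure $\mathbf n=\ep N+\rho\lambda_T$ and
\begin{align*}
J_t&=\int_0^t\!\!\int_\G|h_u|\,d\mathbf n,\\
r&=2\sup_{t\le\tau}\Big|\sqrt\ep\int_0^t(w,g(s,u)dW^\Q)+\ep\int_0^t\!\!\int_{\G^c}(w_-,h_u)\,d\tilde N^\Q\Big|+\ep\int_0^\tau\|g(s,u)\|_2^2ds+\ep^2\int_0^\tau\!\!\int_{\G^c}|h_u|^2dN .
\end{align*}
By Doob's inequality, \eqref{gb} and \eqref{hb}, $\E_\Q r\le Cn\sqrt\ep$ for $\ep\le1$. A sum of squares of nonnegative numbers is at most the square of their sum, so $\ep^2\int_0^t\!\int_\G|h_u|^2dN\le J_t^2$. Using \eqref{f3}, we arrive at
\[
|w(t)|^2+\int_0^t\D(u,v)\,ds\le r+J_t^2+z_t\Big(\int_0^tc\,\omega(z_{s-})\,ds+2J_t\Big).
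\]
Lemma \ref{bihari}(i) now gives
\begin{equation}\label{z1}
z_t\le2\sqrt r+4\int_0^tc\,\omega(z_{s-})\,ds+10J_t\qquad(t\le\tau).
\end{equation}

\textbf{Step 3. The large jumps.} We have $|h_u|1_\G\le2|h_v|1_{\{|h_v|>n/2\}}+2|h_u-h_v|1_{\{|h_u-h_v|>n/2\}}$. Hence
\begin{equation}\label{z2}
J_t\le2J'+2\int_{(0,t]}\omega(z_{s-})\,dA'_s,
\end{equation}
where
\[
J'=\int_0^\tau\!\!\int_E|h_v|1_{\{|h_v|>n/2\}}\,d\mathbf n,\qquad A'_t=\int_0^t\!\!\int_E\frac{|h_u-h_v|}{\omega(|w_-|)}1_{\{|h_u-h_v|>n/2\}}\,d\mathbf n .
\]
The last integrand is taken to be $0$ when $w_-=0$, in which case $h_u=h_v$. The $\Q$-compensator of $\mathbf n$ is $2\rho\lambda_T$. The integrand of $A'$ is either $0$ or at least $2$, because $n\ge4\omega(1)$. So \eqref{young} and (O) give, independently of $n$,
\[
\E_\Q A'_\tau\le4\|a_R\|_{L^1}+2\Upsilon .
\]
For $J'$, let $\theta\ge4/n$ and apply \eqref{young} to $x=\theta|h_v|>n\theta/2$. Since $\Phi(x)\le\Phi(2x)/x$ and $\C$ is light,
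\[
\E_\Q J'\le\frac2\theta\Big(\frac4{n\theta}\|\hat a_{2\theta}\|_{L^1}+\Upsilon\Big).
\]
Choosing $\theta$ large and then $n$ large makes this bound as small as we wish.

\textbf{Step 4. Conclusion.} Put $A_t=4\int_0^tc\,ds+20A'_t$. By \eqref{z1} and \eqref{z2},
\[
z_t\le2\sqrt r+20J'+\int_{(0,t]}\omega(z_{s-})\,dA_s\quad(t\le\tau),\qquad\E_\Q A_\tau\le C .
\]
Let $\delta>0$. Take $M=C/\delta$, so that $\Q(A_\tau>M)\le\delta$, and let $\alpha$ be given by Lemma \ref{bihari}(ii) for $M$ and $\eta$. Choose $n$ so that $\Q(20J'>\alpha/2)\le\delta$. Then, for $\ep$ small enough, $\Q(2\sqrt r>\alpha/2)\le\delta$. Outside these three events, $z_\tau<\eta$. None of the choices depends on $u$, $v$, $\tau_0$ or the tilt.
\end{proof}

In particular, let $\pi\in S^\Upsilon$ be deterministic and simple, and let $v$ be a $\C$-valued solution of \eqref{skel} on $[0,t_1]$. Every event $\mathcal A$ satisfies the entropy inequality $-\Q(\mathcal A)\log\PP(\mathcal A)\le H(\Q|\PP)+\log2$. So Lemma \ref{tilt}(i) and Proposition \ref{key} yield, as soon as $\beta(\ep)<1$,
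\begin{equation}\label{lb}
\ep\log\PP\big(\Lambda_{t_1}(u^\ep_{u_0},v)<\eta\big)\ge-\frac{L_T(\pi)+\ep\log2}{1-\beta(\ep)} .
\end{equation}

The next proposition is the basis of the converse. It does not use (O).

\begin{proposition}\label{tails}
Suppose that $h$ does not depend on $t$, and that $u^\ep=u^\ep_{u_0}$ satisfies the upper bound in the Skorokhod space with a good rate function $\tilde I$. For $r>0$ put
\[
G_r(s)=\inf_{|y-u_0|\le r}\lambda\big(|h(y,\cdot)|>s\big).
\]
Then $s^{-1}\log G_r(s)\to-\infty$ as $s\to\infty$.
\end{proposition}
\begin{proof}
Fix $\Upsilon>1$. Compact sets in the Skorokhod space are equicontinuous at $0$. So there is $t_0\in(0,T/2)$ such that $\sup_{t\le2t_0}|\phi(t)-\phi(0)|<r$ whenever $\tilde I(\phi)\le\Upsilon$. This level set is therefore disjoint from the closure of $\{\phi:\sup_{t\le t_0}|\phi(t)-\phi(0)|>r\}$. Hence the event $\mathcal A=\{\sup_{t\le t_0}|u^\ep(t)-u_0|>r\}$ satisfies $\PP(\mathcal A)\le e^{-(\Upsilon-1)/\ep}$ for small $\ep$.

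Let $\tau=t_0\wedge\inf\{t:|u^\ep(t)-u_0|>r\}$. In $(0,\tau]$ there is at most one jump of $u^\ep$ larger than $2r$, and if there is one, then $\mathcal A$ occurs. Taking the expected number of such jumps,
\[
\PP(\mathcal A)\ge\frac1\ep\,\E\int_0^\tau\lambda\big(\ep|h(u^\ep(t-),\cdot)|>2r\big)\,dt\ge\frac{t_0}\ep\,\PP(\mathcal A^c)\,G_r(2r/\ep).
\]
Thus $G_r(2r/\ep)\le e^{-(\Upsilon-1)/\ep}$ for small $\ep$, and $\Upsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Fix $\Upsilon,\eta>0$ and let $\C=\{u^\pi_{u_0}(t):u_0\in B,\ \pi\in S^\Upsilon,\ t\le T\}$. This set is bounded by (N$_B$). If $B$ is compact, it is compact by Theorem \ref{skeleton}. In both cases it is light. Choose $\eta'\in(0,1)$ such that $\Lambda_T<\eta'$ implies $\dd<\eta/2$, and let $\beta$ correspond to $\C,\Upsilon,\eta'$.

\emph{Lower bound.} Let $\phi\in\mathcal K_{u_0}(\Upsilon)$. By \eqref{simple} and Theorem \ref{skeleton}, there is a simple control $\pi$ with $L_T(\pi)\le I_{u_0}(\phi)$ and $\dd(u^\pi_{u_0},\phi)<\eta/2$. Then \eqref{lb}, with $\eta'$ in place of $\eta$, gives \eqref{lower}, since $\beta$ depends neither on $u_0$ nor on $\pi$.

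\emph{Upper bound.} Let $s\le\Upsilon$ and $\mathcal A=\{\dd(u^\ep_{u_0},\mathcal K_{u_0}(s))\ge\eta\}$. We show that
\begin{equation}\label{ub}
-\ep\log\PP(\mathcal A)\ge s\big(1-e^{-1/\ep}-\beta(\ep)\big),
\end{equation}
which implies \eqref{upper}. We may assume $\PP(\mathcal A)\ge e^{-s/\ep}$. Let $d\Q/d\PP$ be proportional to $1_{\mathcal A}+e^{-(s+1)/\ep}1_{\mathcal A^c}$. Then $\Q(\mathcal A^c)\le e^{-1/\ep}$ and $H(\Q|\PP)\le-\log\PP(\mathcal A)$.

Let $\pi$ be given by Lemma \ref{tilt}(ii), and put $\tau_0=T\wedge\inf\{t:\int_0^tq_\pi>s\}$. Let $\hat\pi$ equal $\pi$ up to $\tau_0$ and $(0,1)$ afterwards. Then $\hat\pi\in S^s$, so $v=u^{\hat\pi}_{u_0}$ belongs to $\mathcal K_{u_0}(s)$. This process is adapted, since by Theorem \ref{skeleton} the value $v(t)$ is a continuous function of the restriction of $\hat\pi$ to $[0,t]$. On $\mathcal A\cap\{L_T(\pi)\le s\}$ we have $\tau_0=T$ and $\Lambda_T(u^\ep_{u_0},v)\ge\eta'$. Proposition \ref{key} therefore gives $\Q(L_T(\pi)\le s)\le e^{-1/\ep}+\beta(\ep)$. Now \eqref{ub} follows from
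\[
-\ep\log\PP(\mathcal A)\ge\ep H(\Q|\PP)\ge\E_\Q L_T(\pi)\ge s\,\Q(L_T(\pi)>s).
\]

(b) Part (a) shows that (3) implies (1), and clearly (1) implies (2). Assume (2) and fix $u_0$.

Let $R=|u_0|+1$, $r\le1$ and $\bar a=\inf_ta_R(t)$. By (O) and Chebyshev's inequality, for $|y-u_0|\le r$,
\[
\lambda(|h(u_0,\cdot)|>2s)\le\lambda(|h(y,\cdot)|>s)+\frac{\bar a}{\Phi(s/\omega_R(r))} .
\]
Take the infimum over $y$ and use Proposition \ref{tails}. We obtain
\[
\limsup_{s\to\infty}s^{-1}\log\lambda(|h(u_0,\cdot)|>2s)\le-1/\omega_R(r).
\]
As $r\to0$, the right-hand side tends to $-\infty$. Also $h(u_0,\cdot)\in L^2(\lambda;\hh)$ by (G) and (O). Since $u_0$ is arbitrary, (E) holds.

Next fix $\Upsilon$. Since the rate function in (2) is good, there is $R$ such that
\begin{equation}\label{exit}
\limsup_{\ep\to0}\ep\log\PP\Big(\sup_{t\le T}|u^\ep_{u_0}(t)|\ge R\Big)\le-\Upsilon-1 .
\end{equation}
Suppose that a solution $v$ of \eqref{skel} on $[0,t_1]$, starting at $u_0$ with a control in $S^\Upsilon$, has $\sup|v|>R+2$. Compose $g_1$ and $h$ with $\Pi_{R'}$, where $R'=1+\sup|v|$. The truncated coefficients satisfy (O), (E) and, by \eqref{locb}, also \eqref{lin}. So Theorem \ref{skeleton} applies to them. It provides a simple control in $S^\Upsilon$ whose truncated solution $v'$ satisfies $\sup_{[0,t_1]}|v'-v|<1$. Then $v'$ solves the original equation \eqref{skel} on $[0,t_1]$, has compact range, and $\sup|v'|>R+1$. Applying \eqref{lb} to $v'$ with $\eta=1/2$ contradicts \eqref{exit}. Hence (N$_{\{u_0\}}$) holds.
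\end{proof}

\section{Optimality of the Osgood condition}\label{s5}

We now show that in (O) the divergence of $\int_0dr/\omega_R$ cannot be replaced by any weaker requirement on the modulus. In the example, the It\^o correction of the Wiener noise produces a perturbation of size $\ep$ along some sequences of $\ep$ and none along others. The jumps amplify this perturbation to order one at finite cost.

\begin{theorem}\label{osgood}
Let $\OO$ be bounded, $F=0$, $T=2$, and let $\omega$ be any modulus with $\int_0^1dr/\omega(r)<\infty$. There are $u_0\in\hh$, a finite measure $\lambda$, a coefficient $g=g_1$ linear in $u$, and a bounded coefficient $h$ such that:
\begin{itemize}
\item[\textup{(i)}] \textup{(L)} holds with constant $a$ and $a_R$, independent of $R$; \textup{(E$^+$)} and \eqref{lin} hold; and the inequality in \textup{(O)} holds with $\omega_R$ a constant multiple of $\omega$;
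\item[\textup{(ii)}] the unique solutions $u^\ep_{u_0}$ satisfy no LDP, with any rate function, in the Skorokhod topology of $\mathbf D([0,2];\hh)$ or in any finer one.
\end{itemize}
\end{theorem}
\begin{proof}
\textbf{Step 1. Construction.} Replacing $\omega(r)$ by $\min\{\omega(r),\sqrt r\}$, we may assume $\omega(r)\le\sqrt r$. Since $\OO$ is bounded, $(-\Delta)^\gamma$ has orthonormal eigenfunctions $\chi_1,\chi_2,\chi_3\in\vv$, with eigenvalues $\mu_i\ge0$. Put
\[
y_i=y_i(t,u)=e^{\mu_it}(u,\chi_i),\qquad \hat\chi_i(t)=e^{-\mu_it}\chi_i .
\]
Let $U=\R$, $E=\mathbb Z\setminus\{0\}$ and $u_0=\chi_1$. For $j\ge1$ let $\lambda(\{j\})=\lambda(\{-j\})=e^{-2j}$ and $c_j=j\,\omega(2^{-j})$. Let $\zeta(s)$ be the distance from $s$ to the set $\bigcup_{k\ge1}[\frac12\cdot64^{-k},\,2\cdot64^{-k}]$. Define
\begin{gather*}
g(t,u)=y_1\hat\chi_2(t)-y_2\hat\chi_1(t),\qquad \Theta(t,u)=|y_3|+\zeta\Big(\sqrt{y_1^2+y_2^2}-1\Big),\\
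h(t,u,\pm j)=\pm1_{\{t>1\}}\,c_j\min\{2^j\Theta(t,u),1\}\,\hat\chi_3(t).
\end{gather*}
The function $\Theta$ is Lipschitz in $u$, with some constant $L\ge1$. Since $c_j\le j2^{-j/2}$, the coefficient $h$ is bounded and $\sum_je^{-2j}4^jc_j^2<\infty$. This gives (L), (E$^+$) and \eqref{lin}. By concavity of $\omega$,
\[
|h(t,u,\pm j)-h(t,v,\pm j)|\le j\,\omega(2^{-j})\min\{2^jL|u-v|,1\}\le jL\,\omega(|u-v|).
\]
As $\sum_je^{-2j}\Phi(j)<\infty$, and $g$ is Lipschitz, (i) follows.

\textbf{Step 2. The dynamics.} Let $Y_i(t)=y_i(t,u^\ep_{u_0}(t))$. Then $dY_1=-\sqrt\ep\,Y_2dW$ and $dY_2=\sqrt\ep\,Y_1dW$, so It\^o's formula gives $Y_1^2+Y_2^2=e^{\ep t}$. By symmetry, the compensator of the jump term vanishes. Thus $Y_3=0$ on $[0,1]$, and afterwards $Y_3$ moves only by jumps. An atom $(t,\pm j)$ of $N$ changes it by
\[
\pm\ep c_j\min\big\{2^j\big(|Y_3(t-)|+\zeta(e^{\ep t/2}-1)\big),1\big\}.
\]
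For $t\in[1,2]$ and $\ep\le1$ we have $e^{\ep t/2}-1\in[\ep/2,2\ep]$. If $\ep=64^{-k}$, the term $\zeta$ vanishes, and so $Y_3\equiv0$.

\textbf{Step 3. Escape along another sequence.} Let $\ep=8\cdot64^{-k}$. Then $\zeta\ge\ep/4=2^{-j_0}$ for $t\in[1,2]$, where $j_0=6k-1$. Put $n_j=\lceil2^{1-j}/(\ep c_j)\rceil$ and $n=\sum_{j\le j_0}n_j$. Consider the event that $N$ has exactly $n$ atoms in $(1,2]\times E$: first $n_{j_0}$ atoms with mark $j_0$, then $n_{j_0-1}$ with mark $j_0-1$, and so on down to mark $1$.

By induction, $|Y_3|+\zeta\ge2^{-j}$ during the block with mark $j$. So each of its jumps equals $\ep c_j$, and $Y_3\ge2^{1-j}$ at its end. Hence $Y_3(2)\ge1$ on this event, and
\[
\PP(Y_3(2)\ge1)\ge e^{-\lambda(E)/\ep}\,\frac{\ep^{-n}}{n!}\,\exp\Big(-2\sum_{j\le j_0}jn_j\Big).
\]
The failure of the Osgood condition gives, for some $C\ge1$,
\[
n\le\sum_{j\le j_0}jn_j\le\frac2\ep\sum_{j\ge1}\frac{2^{-j}}{\omega(2^{-j})}+j_0^2\le\frac4\ep\int_0^1\frac{dr}{\omega(r)}+j_0^2\le\frac C\ep .
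\]
Since $\ep^{-n}/n!\ge(\ep n)^{-n}\ge C^{-C/\ep}$, we conclude that $\ep\log\PP(Y_3(2)\ge1)$ is bounded below along this sequence.

\textbf{Step 4. Conclusion.} Suppose that an LDP holds. By the lower bound along $\ep=64^{-k}$, the rate function is infinite on the open set $\{\phi:y_3(2,\phi(2))\ne0\}$. The upper bound for its closed subset $\{\phi:y_3(2,\phi(2))\ge1\}$ then contradicts Step 3.
\end{proof}

\begin{remark}
Carry out Step 1 with the Osgood modulus equal to $r\log(e/r)$ on $[0,1]$ and to $1$ afterwards. The resulting coefficients satisfy (L), (O), (E$^+$) and \eqref{lin}, so Theorem \ref{main}(a) applies. Yet the Lipschitz constant of $h(t,\cdot,j)$ is of order $j^2$, which has no exponential moment with respect to $\lambda$.
\end{remark}

\section{Example: fractional stochastic Chafee--Infante equations}\label{s6}

On any open set $\OO\subset\R^d$, and for any $\gamma\in(0,1)$ and $\nu>0$, consider
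\[
du+\big((-\Delta)^\gamma u+\nu(u^3-u)\big)dt=\sqrt\ep\,u^2dW+\ep\int_{\R}\xi\,h_0(u(t-))\,\tilde N(dt,d\xi),\qquad\lambda(d\xi)=\frac{e^{-|\xi|^\vartheta}}{|\xi|^{1+\alpha}}\,d\xi .
\]
Here $W$ is a real Brownian motion, $h_0:\hh\to\hh$ is Lipschitz, $\alpha\in(0,2)$ and $\vartheta>0$. Conditions (F) and (F$'$) hold with $p=3$ and $F_0(s)=\nu s^3$. Since $(s^2-r^2)^2\le\frac43(s^3-r^3)(s-r)$, condition (G) holds with $g_2(u)=u^2$. By Theorem \ref{wp}, the problem is well posed for small $\ep$.

If $\vartheta>1$, Proposition \ref{check} and Theorem \ref{main}(a) give the LDP in
\[
\mathbf D([0,T];\hh)\cap L^2(0,T;\vv)\cap L^4((0,T)\times\OO),
\]
uniformly over bounded sets of initial data.

If $\vartheta\le1$ and $h_0(u_0)\ne0$, then $G_r(s)\ge\lambda(|\xi|>2s/|h_0(u_0)|)$ for small $r$, and this decays at most exponentially in $s$. By Proposition \ref{tails}, there is no LDP with a good rate function, even in the Skorokhod topology.

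The threshold is therefore exactly $\vartheta=1$. The theorem of \cite{XCV} requires $\vartheta\ge2$, $\gamma\ge d/4$, a bounded smooth domain, and a Wiener coefficient of linear growth.

\section{Appendix}\label{s7}

\begin{proof}[Proof of Lemma \ref{additive}]
Let $\mathcal V=L^2(0,T;\vv)\cap L^{p+1}((0,T)\times\OO)$. We use two classical facts.
\begin{itemize}
\item If $y\in\mathcal V$, $y'\in\mathcal V^*$ and $y(0)=0$, then $y\in C([0,T];\hh)$ and $|y(t)|^2=2\int_0^t\langle y',y\rangle ds$. This is the deterministic case of \cite[Theorem 2.1]{GyS}.
\item If $\mathcal M:\mathcal V\to\mathcal V^*$ is bounded, hemicontinuous, monotone and coercive, then $y'+\mathcal My=0$, $y(0)=0$, has a solution in $\mathcal V$ \cite[Chapter 3, Section 1]{Li}.
\end{itemize}
By (F), we can write $F_0=F_1+F_2$ with continuous functions such that $|F_1(s)|\le C|s|$ and $|F_2(s)|\le C|s|^p$. So $\B$ maps $\mathcal V$ boundedly into $\mathcal V^*$. The first fact, applied to the difference of two solutions with the same data, gives pathwise uniqueness on any interval $[0,t]$. By localization, we may now assume that $\|f\|_{L^1(0,T;\hh)}$ and $M_T$ are square integrable.

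\textbf{Step 1. Data in $P_n\hh$.} The path $m(t)=u_0+\int_0^tf\,ds+M_t$ is bounded in $\xx$. The second fact applies to $\mathcal My=\B(y+m)$, and $u=y+m$ is the solution. The first fact bounds $\Lambda_T(u,0)$ in terms of $\sup|m|$. For two sets of data, with differences $\bar y$ and $\bar m$, it also gives
\[
|\bar y(t)|^2\le2\int_0^t\langle\B u_1-\B u_2,\bar m\rangle\,ds .
\]
So $y(t)$ depends continuously on $m|_{[0,t]}\in L^{p+1}(0,t;P_n\hh)$, over uniformly bounded sets of paths. Hence $u$ is adapted.

Expand $|w|^2=|\bar y|^2+2(\bar y,\bar m)+|\bar m|^2$. Apply the first fact to the first term, and the finite-dimensional It\^o formula to the other two. This yields \eqref{energy} with equality. Estimate \eqref{L2} follows from \eqref{energy} by the Burkholder--Davis--Gundy and Young inequalities, after stopping when $|w|$ exceeds a large level.

\textbf{Step 2. General data.} Let $u^n$ correspond to $(P_nu_0,P_nf,P_nM)$. We have $\E[M-P_nM]_T=\E|M_T-P_nM_T|^2\to0$. By \eqref{L2} and \eqref{Dfacts}, $u^n$ converges in mean square to an adapted process $u$, both uniformly in $\hh$ and in $L^2(0,T;\vv)$. Moreover, $u^n$ is bounded in $L^{p+1}(\Omega\times(0,T)\times\OO)$.

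Along a subsequence, $u^n\to u$ almost everywhere. Hence $F_1(u^n)\to F_1(u)$ weakly in $L^2$, and $F_2(u^n)\to F_2(u)$ weakly in $L^{(p+1)/p}$. So $u$ has paths in $\X_T$ and solves the equation. The right-hand side of \eqref{energy} converges uniformly in probability, and the left-hand side is lower semicontinuous. Thus \eqref{energy} passes to the limit, and \eqref{L2} follows from it as before.
\end{proof}

\begin{thebibliography}{99}
\bibitem{dA} A. de Acosta, Large deviations for vector-valued L\'evy processes, \emph{Stochastic Process. Appl.} 51 (1994), 75--115.
\bibitem{BCD} A. Budhiraja, J. Chen and P. Dupuis, Large deviations for stochastic partial differential equations driven by a Poisson random measure, \emph{Stochastic Process. Appl.} 123 (2013), 523--560.
\bibitem{BD} A. Budhiraja and P. Dupuis, \emph{Analysis and Approximation of Rare Events}, Springer, 2019.
\bibitem{BDM} A. Budhiraja, P. Dupuis and V. Maroulas, Variational representations for continuous time processes, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 725--747.
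\bibitem{FZ} S. Fang and T. Zhang, A study of a class of stochastic differential equations with non-Lipschitzian coefficients, \emph{Probab. Theory Related Fields} 132 (2005), 356--390.
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.
\bibitem{GS} A. Ganguly and P. Sundar, A class of stochastic partial differential equations with jumps in fluid dynamics: large and moderate deviation asymptotics, arXiv:2610.05837.
\bibitem{GyS} I. Gy\"ongy and D. \v{S}i\v{s}ka, It\^o formula for processes taking values in intersection of finitely many Banach spaces, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 5 (2017), 428--455.
\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{Le} C. L\'eonard, Girsanov theory under a finite entropy condition, in \emph{S\'eminaire de Probabilit\'es XLIV}, Springer, 2012, 429--465.
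\bibitem{Li} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.
\bibitem{LSZZ} W. Liu, Y. Song, J. Zhai and T. Zhang, Large and moderate deviation principles for McKean--Vlasov SDEs with jumps, \emph{Potential Anal.} 59 (2023), 1141--1190.
\bibitem{LS} J. Lynch and J. Sethuraman, Large deviations for processes with independent increments, \emph{Ann. Probab.} 15 (1987), 610--627.
\bibitem{MSZ} A. Matoussi, W. Sabbagh and T. Zhang, Large deviation principles of obstacle problems for quasilinear stochastic PDEs, \emph{Appl. Math. Optim.} 83 (2021), 849--879.
\bibitem{Sa} M. Salins, Equivalences and counterexamples between several definitions of the uniform large deviations principle, \emph{Probab. Surv.} 16 (2019), 99--142.
\bibitem{Th} E. Theewis, Large deviations for stochastic evolution equations beyond the coercive case, arXiv:2512.19501.
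\bibitem{W1} B. Wang, Large deviations of fractional stochastic equations with non-Lipschitz drift and multiplicative noise on unbounded domains, arXiv:2305.12312.
\bibitem{W2} B. Wang, Uniform large deviation principles of fractional reaction-diffusion equations driven by superlinear multiplicative noise on $\R^n$, arXiv:2406.08722.
\bibitem{WZZ} W. Wu, J. Zhai and J. Zhu, Large deviations for locally monotone stochastic partial differential equations driven by L\'evy noise, arXiv:2401.11385.
\bibitem{XZ} J. Xiong and J. Zhai, Large deviations for locally monotone stochastic partial differential equations driven by L\'evy noise, \emph{Bernoulli} 24 (2018), 2842--2874.
\bibitem{XCV} J. Xu, T. Caraballo and J. Valero, Dynamics and large deviations for fractional stochastic partial differential equations with L\'evy noise, \emph{SIAM J. Math. Anal.} 56 (2024); arXiv version of January 2025.
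\end{thebibliography}

\end{document}
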